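\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\q{\mathsf{Q}}
\newcommand\cO{\mathcal{O}}
\newcommand\cG{\mathcal{G}}
\newcommand\fS{\mathfrak{S}}
\newcommand\Z{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\pr{pr}
\DeclareMathOperator\Aut{Aut}

\title{A mass formula for ovoids of the triality quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the ovoids of $\q^+(7,p)$, $p$ prime, constructed by Conway, Kleidman and Wilson and by
Moorhouse all come from one genus of nine-dimensional lattices, and that for large $p$ the ovoid
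determines the lattice. This proves Moorhouse's conjectured mass formula for all sufficiently large
primes. It follows that this family contains $(1+o(1))p^4/1393459200$ inequivalent ovoids, almost all
with trivial stabiliser.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{ovoid} of a finite classical polar space is a set of points having exactly one point on each
generator. Since the work of Thas \cite{Thas}, the central problem has been to decide where ovoids
occur, and it is expected that they never occur beyond rank $4$ (see Shult \cite{Shult}). The
$p$-rank bounds of Blokhuis and Moorhouse \cite{BM} and the tight set arguments of Bamberg, De Beule
and Ihringer \cite{BDI} support this. The only polar spaces of rank at least $4$ with a known ovoid
are the triality quadrics $\q^+(7,q)$. One would like to know whether ovoids in this boundary case
are isolated accidents or are plentiful, and what governs them.

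Kantor \cite{Kantor} constructed ovoids of $\q^+(7,q)$ for $q$ even and for $q\equiv0,2\pmod 3$; see
\cite{BDGT} for a recent list of examples. Conway, Kleidman and Wilson \cite{CKW} used the root
lattice $E_8$ to show that $\q^+(7,p)$ has an ovoid for every prime $p$, and Moorhouse \cite{Moo93}
generalised their construction as follows. Write $Q(x)=\frac12x\cdot x$, so that $E_8/pE_8$ carries
the quadric $\q^+(7,p)$. Take a prime $r\ne p$ and $u\in E_8$ such that $-pQ(u)$ is a non-zero square
modulo $r$, and put
\begin{equation}\label{eq:moorhouse}
\cO_{r,p}(u)=\{\langle y+pE_8\rangle: y\in\Z u+rE_8,\ Q(y)=i(r-i)p\text{ for some integer }1\le i\le r/2\}.
\end{equation}
Apart from degenerate choices, this is an ovoid, and we call it an \emph{$E_8$ ovoid}. There are
infinitely many choices of $r$ and $u$, but only finitely many ovoids. Let $\cO_1,\dots,\cO_{w(p)}$
represent the equivalence classes of $E_8$ ovoids, and let $G_i$ be the stabiliser of $\cO_i$ in
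$\mathsf{PGO}^+(8,p)$. Moorhouse \cite{Moo93,MooTalks} asked whether $w(p)\to\infty$, and on the basis
of computations he conjectured that for $p\ge5$
\begin{equation}\label{eq:mass}
\sum_{i=1}^{w(p)}\frac{|\mathsf{PGO}^+(8,2)|}{|G_i|}=\frac{p^4+239}{4}.
\end{equation}
To our knowledge, it was not even known that the number of inequivalent ovoids of $\q^+(7,p)$ is
unbounded. By contrast, $\q(4,p)$ has only one ovoid up to equivalence \cite{BGS}.

We show that every lattice in the genus of $E_8\perp\langle2p\rangle$, with one exception, yields an
ovoid (Section \ref{sec:genus}), and that these are precisely the $E_8$ ovoids (Section
\ref{sec:moorhouse}). This explains the right-hand side of \eqref{eq:mass}. The main work is a
rigidity theorem: for large $p$, every equivalence between two of these ovoids comes from an isometry
of the lattices (Section \ref{sec:rigid}). The idea is that short vectors of the lattice can be seen
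in the ovoid, as hyperplanes containing unusually many of its points. We deduce in Section
\ref{sec:main} that \emph{the formula \eqref{eq:mass} holds for all sufficiently large primes}, that
its right-hand side is an upper bound for all $p\ge5$, and that
\[
w(p)=\frac{p^4}{1393459200}+O(p^{7/2}).
\]
We do not compute the threshold for $p$, so \eqref{eq:mass} remains open for finitely many primes. We
also do not settle the existence problem in rank $5$, or over fields of non-prime order.

\section{Preliminary background}

Throughout, $p\ge5$ is a prime. Collineations between quadrics over $\mathrm{GF}(p)$ are induced by
\emph{similarities}, that is, linear maps which multiply the quadratic form by a constant, the
\emph{multiplier}. The quadric $\q^+(7,p)$ has $2(p+1)(p^2+1)(p^3+1)$ generators, and its ovoids have
$p^3+1$ points. The quadric $\q(8,p)$ has $(p+1)(p^2+1)(p^3+1)(p^4+1)$ generators, and each point lies
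on a proportion $1/(p^4+1)$ of them.

Lattices are positive definite. We write $\Lambda^*$ for the dual of $\Lambda$, $\vol\Lambda$ for its
covolume, $\det\Lambda=(\vol\Lambda)^2$, $\Lambda_\QQ=\Lambda\otimes\QQ$ and
$\Lambda_\ell=\Lambda\otimes\Z_\ell$. The genus of an even lattice is determined by its rank and by
the form $Q\bmod1$ on $\Lambda^*/\Lambda$ \cite[Corollary 1.9.4]{Nikulin}. Put
$\omega=|\Aut E_8|=696729600$, so that $|\Aut E_7|=\omega/240$ and $|\mathsf{PGO}^+(8,2)|=\omega/2$.

\begin{lemma}[see \cite{CS}]\label{lem:small}
The only even lattice of rank $9$ and determinant $2$ is $E_8\perp A_1$. The even lattices of rank $8$
and determinant at most $4$ are $E_8$, $D_8$ and $E_7\perp A_1$.
\end{lemma}

Let $\Lambda$ have rank $d\le9$ and successive minima $m_1\le\dots\le m_d$, and put
$c_j(\Lambda)=m_1\cdots m_j$. We use the following standard facts \cite{Cassels}. There is a
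\emph{reduced} basis $e_1,\dots,e_d$, with $|\sum x_ie_i|\asymp\max|x_i|m_i$. We have
$\vol\Lambda\asymp c_d$, every sublattice of rank $j$ has covolume $\gg c_j$, and
$m_j(\Lambda^*)\asymp1/m_{d+1-j}(\Lambda)$. If $A$ is a primitive sublattice of $\Lambda^*$, then
$\vol(\Lambda\cap A^\perp)=\vol A\cdot\vol\Lambda$. Note that $c_j^{1/j}$ increases with $j$, and that
$m_1\ge1$ if $\Lambda$ is integral.

For an even lattice $\Lambda$, let $\nu_\Lambda(r)=[\Lambda^*:\Lambda+r\Lambda^*]$. This is also the
order of the radical of the bilinear form on $\Lambda/r\Lambda$. If $\Delta\subset\Lambda$ and
$\Lambda/\Delta$ is cyclic, then
\begin{equation}\label{eq:nu}
\nu_\Delta(r)\le r\,\nu_\Lambda(r)\ \text{ if }\Lambda/\Delta\cong\Z,\qquad
\nu_\Delta(r)\le r^2\nu_\Lambda(r)\ \text{ if }\Lambda/\Delta\text{ is finite}.
\end{equation}
Indeed, $\Delta^*/\Delta$ is a quotient of $\Lambda^*/\Delta$ in the first case, and is filtered by
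$\Lambda^*/\Lambda$ and two cyclic groups in the second.

\section{The ovoids of a genus of nine-dimensional lattices}\label{sec:genus}

Let $L_0=E_8\perp\Z e$ with $Q(e)=p$, let $\cG$ be its genus, and let $L\in\cG$. The group $L^*/L$ is
cyclic of order $2p$, so $\nu_L(r)\le2$ for $r$ prime to $p$. Let $\gamma\in L^*$ represent its
element of order $2$. Then $Q\equiv p/4\pmod1$ on $\gamma+L$. The space $V(L)=L/(L\cap pL^*)$, with
the form $Q\bmod p$, depends only on $L_p$. Hence it is isometric to $E_8/pE_8$, and it carries a
quadric $\q^+(7,p)$. We write $\bar x$ for the image of $x\in L_p$ in $V(L)$. Independent vectors of
$L$ with Gram determinant less than $p$ have independent images. Define
\[
S(L)=\{v\in\gamma+L:Q(v)=p/4\},\qquad\cO(L)=\{\langle\bar v\rangle:v\in S(L)\}.
\]

\begin{theorem}\label{thm:ovoid}
If $L\in\cG$ and $L\not\cong L_0$, then $\cO(L)$ is an ovoid, and each of its points comes from
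exactly one pair $\pm v\in S(L)$.
\end{theorem}

\begin{proof}
Let $W$ be a generator, and let $N$ be its preimage in $L$, equipped with the form $Q/p$. Then $N$ is
even, of determinant $2p\cdot p^8/p^9=2$, so $N\cong E_8\perp A_1$. The vectors $v\in\gamma+L$ with
$\bar v\in W$ form the coset $p\gamma+N$, which is $N^*\setminus N$. This coset has exactly two
vectors on which $Q/p$ takes the value $1/4$. So exactly one pair $\pm v\in S(L)$ has $\bar v\in W$.

If $\bar v=0$, then $2v\cdot L\subseteq2p\Z$ and $2v\cdot2v=2p$. In that case $2v$ spans an orthogonal
summand of $L$ with unimodular complement, and $L\cong L_0$. Hence every $\bar v$ spans a singular
point. Since every singular point lies on a generator, both claims follow.
\end{proof}

\begin{proposition}\label{prop:genusmass}
The sum of $\omega/|\Aut L|$ over the classes $L$ in $\cG$ is $(p^4+1)/4$.
\end{proposition}

\begin{proof}
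With $L$, $W$ and $N$ as above, $U=pL/pN$ is a generator of the quadric $\q(8,p)$ on $N/pN$. The
lattice $L$ is recovered, up to isometry, as
\begin{equation}\label{eq:fromU}
\{y\in N:y+pN\in U\},\text{ with the form of $N$ divided by }p.
\end{equation}
Conversely, \eqref{eq:fromU} lies in $\cG$ for every generator $U$, and its sublattice $pN$ defines a
generator $W$. This is checked at each prime $\ell$ by writing $N_\ell$ as the sum of $A_1$ and four
hyperbolic planes, adapted to $U$ if $\ell=p$. So the pairs $(L,W)$ correspond to the pairs $(N,U)$,
compatibly with isometries. As $|\Aut N|=2\omega$, counting both with weights gives
\[
2(p+1)(p^2+1)(p^3+1)\sum_L\frac1{|\Aut L|}=\frac{(p+1)(p^2+1)(p^3+1)(p^4+1)}{2\omega}.\qedhere
\]
\end{proof}

The same count shows that, for a uniformly random $U$, the lattice \eqref{eq:fromU} is isometric to
$L$ with probability proportional to $1/|\Aut L|$.

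We shall also slice $S(L)$ into \emph{layers}. Let $f$ be a primitive vector of $L^*$, let
$\Lambda=L\cap f^\perp$ and $D=\det\Lambda=2p\,f\cdot f$, and suppose that $p\nmid D$. Let $\pr$ be
the orthogonal projection onto $\Lambda_\QQ$. We have $pf\in\gamma+L$ if $D$ is odd, and $pf\in L$ if
$D$ is even. So, as $v$ runs through $\gamma+L$, the number $k=2v\cdot f$ runs through the integers
congruent to $D$ modulo $2$. The vectors with a given $k$ form a coset $v_k+\Lambda$, where
$v_k=\gamma_k+(kp/D)f$ and $\gamma_k\in\Lambda^*$. Those in $S(L)$ project onto
\[
X_k=\{x\in\gamma_k+\Lambda:Q(x)=t_kp/4\},\qquad t_k=1-k^2/D,
\]
and $v$ and $\pr v$ have the same image in $V(L)$. If $L\not\cong L_0$, then only layers with $t_k>0$
occur, and $D\ge4$.

Put $K=\{1\}$ if $D$ is odd, and $K=\{0,2\}$ if $D$ is even. The lattice $L\cup(\gamma+L)$ is
generated by $\Lambda$ and the $v_k$ with $k\in K$. Its projection is $\Lambda^*$, because the index
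divides both $p$ and $D$. Hence the $\gamma_k$ with $k\in K$ generate $\Lambda^*/\Lambda$, and they
determine $L$.

\begin{lemma}\label{lem:L1}
Exactly one class $L_1\in\cG$ has a vector $f$ with $D=4$. We have $L_1\not\cong L_0$ and
$|\Aut L_1|=\omega/60$.
\end{lemma}

\begin{proof}
Since $Q(\gamma_0)\equiv p/4$, Lemma \ref{lem:small} gives $\Lambda\cong E_7\perp A_1$. The three
non-zero classes of $\Lambda^*/\Lambda$ have $Q\equiv\frac14,\frac34,0$. This determines $\gamma_0$,
and also $\gamma_2$, which is non-zero and has $Q(\gamma_2)\equiv0$. Conversely, $\Lambda$ and
$\gamma_2-\gamma_0+pf/2$ generate an even lattice with the discriminant form of $L_0$.

Two non-proportional vectors $f$ with $D\le4$ would be orthogonal to an even sublattice of rank $7$
and determinant at most $8/p<2$, which is impossible. So $L_1\not\cong L_0$, and $\Aut L_1$ fixes
$\pm f$. As $\Aut\Lambda$ acts trivially on $\Lambda^*/\Lambda$, a group of exponent $2$, we get
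$\Aut L_1=\Aut\Lambda\times\{\pm1\}$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $L\not\cong L_0$. The kernel of the action of $\Aut L$ on the points of $V(L)$ has order $4$ if
$L\cong L_1$, and is $\{\pm1\}$ otherwise.
\end{lemma}

\begin{proof}
An element of the kernel acts on $V(L)$ as $\pm1$. Suppose that $s\ne1$ acts as $1$. Then $s-1$ has
rank at most $1$ on $L/pL$. If it has rank $j$ over $\QQ$, the product of its non-zero eigenvalues is
therefore an integer divisible by $p^{j-1}$. This product has absolute value at most $2^j$, so $j=1$.
Thus $s$ is a reflection $x\mapsto x-(4p/D)(x\cdot f)f$ with $f$ primitive in $L^*$. From
$(s-1)L\subseteq pL^*$ we get $D\mid4$, so $D=4$ and $L\cong L_1$. Conversely, in $L_1$ this
reflection is an automorphism acting trivially on $V(L_1)$.
\end{proof}

\begin{example}
For $p=5$ the classes are $L_0$, $L_1$ and $A_9$, and Proposition \ref{prop:genusmass} reads
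$\frac12+60+96=\frac{626}4$. The set $S(A_9)$ consists of the $252$ vectors
$(\pm\frac12,\dots,\pm\frac12)\in\R^{10}$ with sum zero, and $\cO(A_9)$ is Cooperstein's ovoid
\cite{Cooperstein}.
\end{example}

\section{The ovoids of Conway, Kleidman, Wilson and Moorhouse}\label{sec:moorhouse}

Let $r\ne p$ be an odd prime, and let $P$ be a singular point of $L_0/rL_0$. Kneser's
\emph{$r$-neighbour} of $L_0$ at $P$ is a lattice $L\in\cG$ which agrees with $L_0$ at all primes
other than $r$. The intersection $L\cap L_0$ is the preimage of $P^\perp$. The remaining vectors of
$L_r$ are the $z/r$ with $z\in(L_0)_r$ reducing to a vector spanning $P$, and with $r^2\mid Q(z)$.

The genus $\cG$ is a single spinor genus, since its lattices split off hyperbolic planes at every
prime \cite[\S102]{OMeara}. For such a genus of rank at least $3$, Chenevier
\cite[Theorem A]{Chenevier}, refining \cite{HJ}, proved the following: the proportion of
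$r$-neighbours of $L_0$ lying in any given class of $\cG$ tends to a positive limit as $r\to\infty$.

\begin{proposition}\label{prop:same}
Up to equivalence, the $E_8$ ovoids are the ovoids $\cO(L)$ with $L\in\cG$ and $L\not\cong L_0$.
\end{proposition}

\begin{proof}
Let $r=2$. We may take $u$ to be a root. With $\Lambda=(E_8\cap u^\perp)\perp\Z u$ we have
$\Lambda^*\setminus E_8=\frac12u+E_8$. So the vectors $y$ in \eqref{eq:moorhouse} form the set $2X_0$
of $L_1$, and $\cO_{2,p}(u)=\cO(L_1)$.

Let $r$ be odd. Choose $s\not\equiv0$ with $Q(u)+ps^2\equiv0\pmod r$, and let $L$ be the neighbour at
$P=\langle u+se\rangle$. Then $V(L)=V(L_0)=E_8/pE_8$. Each $v\in S(L)$ has the form $(y+\frac k2e)/r$
with $y\in E_8$ and $k$ odd, and
\[
Q(y)=p(r^2-k^2)/4=i(r-i)p,\qquad i=(r-|k|)/2.
\]
The set $S(L_0)=\{\pm e/2\}$ is not orthogonal to $P$, so $y+\frac k2e$ spans $P$. Hence $|k|<r$ and
$y\in\Z u+rE_8$.

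Conversely, let $y$ be as in \eqref{eq:moorhouse}, say $y\equiv au\pmod r$. Then $as\equiv\pm i$. So
$y+\frac k2e$ spans $P$ for one choice of $k=\pm(r-2i)$, and $(y+\frac k2e)/r\in S(L)$. Thus
$\cO_{r,p}(u)=\cO(L)$, unless $L\cong L_0$. In that case all the vectors $y$ lie in $pE_8$, and
\eqref{eq:moorhouse} is degenerate.

Finally, only a proportion $O(1/r)$ of the singular points of $L_0/rL_0$ lie in $E_8/rE_8$. By
Chenevier's theorem, every class in $\cG$ arises from one of the other points once $r$ is large.
\end{proof}

\section{Counting vectors in sublattices}

We need a version of the Hardy--Littlewood formula (see \cite[Chapter 11]{Iwaniec}) which is uniform
in the lattice. It is proved in the appendix.

\begin{lemma}\label{lem:count}
Let $L\in\cG$ and $v_0\in\gamma+L$, and let $\Delta\subseteq L$ have rank $d\in\{7,8,9\}$. Suppose
that $n=p/4-\frac12\operatorname{dist}(v_0,\Delta\otimes\R)^2\ge0$. Suppose also that
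$\nu_\Delta(r)\le2r^{d-5}$ and $\nu_\Delta(r)\le C^2r^s$ for all $r$ prime to $p$, where
$s\in\{0,1,2,3\}$. Then
\begin{multline*}
|S(L)\cap(v_0+\Delta)|=\frac{(2\pi)^{d/2}}{\Gamma(d/2)}\,\frac{\fS\,n^{d/2-1}}{\vol\Delta}\\
+O\Bigl(\frac{p^{d/2-5/4}}{\vol\Delta}+C\sum_{0\le j<d}\frac{p^{j/2-1}}{c_j(\Delta)}
+Cp^{(d+s)/4}\log p\Bigr),
\end{multline*}
where $\fS\asymp1$ and the implied constants are absolute. If $d=9$ and $\nu_\Delta(r)\le2r^2$ for all
$r$ prime to $p$, then $|\fS-1|<0.3$.
\end{lemma}

Here $\fS$ is the product, over the primes $\ell\ne p$, of the $\ell$-adic densities of solutions. If
$\Delta$ is one fixed lattice, the asymptotic formula is classical and needs no hypothesis on
$\nu_\Delta$, but the constants then depend on $\Delta$ and $\fS$ may be small. In all other
applications the hypotheses on $\nu_\Delta$ follow from \eqref{eq:nu}.

\begin{corollary}\label{cor:hyper}
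Let $L\in\cG$, $L\not\cong L_0$.
\begin{enumerate}
\item[(a)] If $Y$ is a hyperplane of $L_\QQ$, then each coset of $Y$ contains
$\ll p^3/\vol(L\cap Y)+p^{5/2}$ vectors of $S(L)$.
\item[(b)] Let $\xi\in L$ with $\bar\xi\ne0$, and let $\Delta=\{x\in L:p\mid x\cdot\xi\}$. There is a
non-zero $y\in L$ with $\bar y\in\langle\bar\xi\rangle$ and
\[
|\cO(L)\cap\bar\xi^\perp|\ll p^{5/2}/|y|+p^{5/2}/c_7(\Delta)+p^{9/4}\log p.
\]
In particular, every hyperplane of $V(L)$ contains $\ll p^{5/2}$ points of $\cO(L)$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), apply Lemma \ref{lem:count} to $L\cap Y$ with $s=1$. For (b), apply it to $p\gamma+\Delta$
with $s=0$, noting that $\vol\Delta\asymp p^{3/2}$. Take for $y$ a shortest non-zero vector of
$2p\Delta^*=2pL^*+2\Z\xi\subseteq L$. Then
$c_8(\Delta)\asymp\vol\Delta\cdot m_1(\Delta^*)\asymp p^{1/2}|y|$, which gives the bound.
\end{proof}

\section{The rigidity proof}\label{sec:rigid}

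Consider a sequence of primes $p\to\infty$. For each of them, let $L,L'\in\cG$ be lattices not
isometric to $L_0$, and let $g\colon V(L')\to V(L)$ be a similarity mapping $\cO(L')$ onto $\cO(L)$.
We shall show that, along a subsequence, a scalar multiple of $g$ is induced by an isometry $L'\to L$.
We pass to subsequences freely, and implied constants may depend on the sequence. Write $S=S(L)$ and
$S'=S(L')$; in general, dashes refer to $L'$. The \emph{height} of a reduced fraction $a/b$ is
$\max(|a|,|b|)$.

By symmetry we may assume that
\begin{equation}\label{eq:wlog}
c_5(L')\le c_5(L).
\end{equation}
We may also assume that $c_8(L)$ is either bounded or tends to infinity. In the first case we call $L$
\emph{flat}, and we let $\Lambda$ be spanned by the first eight vectors of a reduced basis. Then
$m_9(L)\asymp p^{1/2}$, so $\Lambda$ is the only primitive sublattice of rank $8$ and bounded
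covolume, and $S$ has boundedly many layers. In the second case we put $\Lambda=L$. In both cases
$\pr$ is the orthogonal projection onto $\Lambda_\QQ$. The same conventions apply to $L'$.

Let $e_1,\dots,e_9$ be a reduced basis of $L'$, and let $B'=\Z e_1+\dots+\Z e_5$. Since
$\vol L'\asymp p^{1/2}$, we have
\begin{equation}\label{eq:sizes}
|e_1||e_2|\ll p^{1/9},\qquad|e_3|\ll p^{1/14},\qquad|e_5|\ll p^{1/10},\qquad|e_5|^4\ll c_8(L').
\end{equation}

\begin{lemma}\label{lem:short}
Let $\xi'\in B'$ have bounded coordinates, and suppose that $\xi'\cdot\Lambda'=\Z$. Then the point
$g\langle\bar\xi'\rangle$ is spanned by the image of some $\xi\in L$ with $|\xi|\ll|\xi'|$, unless it
is one exceptional point depending only on $L$.
\end{lemma}

\begin{proof}
We first show that $\gg p^{5/2}/|\xi'|$ vectors of $S'$ are orthogonal to $\xi'$. Put
$\Delta'=\Lambda'\cap\xi'^\perp$. As $\xi'\cdot\Lambda'=\Z$, every coset of $\Lambda'$ in
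$\gamma'+L'$ contains a vector orthogonal to $\xi'$. If $L'$ is flat, then $\vol\Delta'\ll1$, and we
apply Lemma \ref{lem:count} with $d=7$ and $s=0$ in the layer $k\in\{0,1\}$. Otherwise we apply it
with $d=8$ and $s=1$. The main term is then $\asymp p^{5/2}/|\xi'|\gg p^{12/5}$. The error terms are
smaller, because \eqref{eq:sizes} gives
$c_7(\Delta')/|\xi'|\ge c_8(L')/|\xi'|^2\to\infty$.

Hence the hyperplane $(g\bar\xi')^\perp$ contains $\gg p^{5/2}/|\xi'|$ points of $\cO(L)$. Let $y$ and
$\Delta$ be given by Corollary \ref{cor:hyper}(b) for this hyperplane. If $|y|\ll|\xi'|$, then
$\bar y\ne0$ and we take $\xi=y$. Otherwise $c_7(\Delta)\ll|\xi'|$, and so
\[
c_7(L)\le c_7(\Delta)\ll|\xi'|\ll c_5(L')\le c_5(L)\le c_7(L)^{5/7}.
\]
All these quantities are therefore bounded. So the hyperplane is the image of a sublattice
$A\subset L$ of rank $7$ spanned by bounded vectors. If $L$ is flat, then $A\subset\Lambda$, and we
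take for $\xi$ a generator of $\Lambda\cap A^\perp$. If not, then $m_8(L)\to\infty$, so $A_\QQ$ is
determined by $L$. This gives the exceptional point.
\end{proof}

\begin{lemma}\label{lem:tau}
After multiplying $g$ by a scalar, there is a similarity $\tau\colon B'\to L$ with
$\overline{\tau x}=g\bar x$ for all $x\in B'$. Its multiplier $\kappa$ has bounded height, and
$\tau B'$ has bounded index in $B=L\cap(\tau B')_\QQ$.
\end{lemma}

\begin{proof}
A primitive vector $\xi'\in B'$ of length less than $p^{1/2}$ has $\xi'\cdot\Lambda'=\Z$ unless it
lies in the radical of $\Lambda'/\ell\Lambda'$ for one of boundedly many bounded primes $\ell$. These
radicals have dimension at most $2$ by \eqref{eq:nu}. So a positive proportion of the vectors in a
large coordinate box satisfy the hypothesis of Lemma \ref{lem:short}. We can thus choose seven of
them, with bounded coordinates, such that no two are orthogonal and any five are independent. At most
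one is exceptional. Let $\xi'_0,\dots,\xi'_5$ be six others, and choose $\xi_i\in L$ with
$|\xi_i|\ll|\xi'_i|$ and $\bar\xi_i=a_ig\bar\xi'_i\ne0$.

If $\mu$ is the multiplier of $g$, then $\xi_i\cdot\xi_j\equiv\mu a_ia_j\,\xi'_i\cdot\xi'_j\pmod p$.
Hence
\[
(\xi_i\cdot\xi_j)^2|\xi'_i|^2|\xi'_j|^2\equiv(\xi'_i\cdot\xi'_j)^2|\xi_i|^2|\xi_j|^2\pmod p.
\]
Both sides are $\ll p^{4/5}$, so they are equal. Put $\kappa=|\xi_0|^2/|\xi'_0|^2$ and
$\rho_i=\xi_0\cdot\xi_i/(\kappa\,\xi'_0\cdot\xi'_i)$. These are $p$-adic units, with
$\kappa\equiv\mu a_0^2$ and $\rho_i\equiv a_i/a_0$. The equalities give
$\xi_i\cdot\xi_j=\pm\kappa\rho_i\rho_j\,\xi'_i\cdot\xi'_j$, and reduction modulo $p$ shows that the
sign is $+$. So $\xi'_i\mapsto\xi_i/\rho_i$ defines a similarity $\tau$ on $B'_\QQ$, which reduces to
$a_0g$.

Any five of the $\xi_i$ span a lattice of covolume
$\asymp c_5(L')\prod|\xi_i|/|\xi'_i|$, the product being over these five. This covolume is also at
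least $\vol B\gg c_5(L)$. By \eqref{eq:wlog}, the lattice has bounded index in $B$, and
$|\xi_i|\asymp|\xi'_i|$. In particular $\kappa\asymp1$. Moreover, the linear relation between the six
$\xi_i$ has bounded non-zero integer coefficients, as does the one between the $\xi'_i$. Comparing
them shows that the $\rho_i$ have bounded height. After multiplying $\tau$ by a bounded integer,
$\tau B'$ is a sublattice of bounded index in $B$.

Finally, the denominator $b$ of $\kappa$ divides all inner products in $B'$. So $b<p$, and
$b^5=\nu_{B'}(b)\le2b^4$ by \eqref{eq:nu}. Hence $b\le2$.
\end{proof}

From now on $g$ has multiplier $\kappa$. For each point of $\cO(L)$, choose $v\in S$, $v'\in S'$ and
$\lambda\in\mathrm{GF}(p)$ such that the point is spanned by $\bar v=\lambda g\bar v'$.

\begin{lemma}\label{lem:lambda}
Fix $H\ge1$. For all but $O(p^3/H)+o(p^3)$ points, $\kappa\lambda$ is congruent to a rational number
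of height at most $H$.
\end{lemma}

\begin{proof}
The vectors $\varphi=(v\cdot\tau e_i)_{i\le3}$ and $\varphi'=(v'\cdot e_i)_{i\le3}$ in $\Z^3$ satisfy
$\varphi\equiv\kappa\lambda\varphi'\pmod p$. So $z=(\varphi\times\varphi')/p$ is an integer vector,
and $|z|\ll p^{1/7}$ by \eqref{eq:sizes}. If $z\ne0$, then $v'$ is orthogonal to $\sum z_ie_i$, whose
image in $V(L')$ is non-zero. By Corollary \ref{cor:hyper}(b), this happens for
$\ll p^{3/7}p^{5/2}=o(p^3)$ points. For the other points, $\varphi$ and $\varphi'$ are proportional
over $\QQ$. It therefore suffices to bound the number of $v$ for which $(\varphi_1,\varphi_2)$ is zero
or has greatest common divisor larger than $H$, and likewise for $v'$.

We treat $v$, the argument for $v'$ being the same. Let $A=\Z\tau e_1+\Z\tau e_2$, let
$c=\vol A\asymp|e_1||e_2|$, and let $\Delta=L\cap A^\perp$. By Lemma \ref{lem:tau}, and since
$\det A<p$, the lattice $A$ has bounded index in $L^*\cap A_\QQ$. Hence $\vol\Delta\asymp p^{1/2}c$,
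and $\nu_\Delta(r)\le(\det\Delta)/p\ll c^2$ for $r$ prime to $p$. Also
$c^4\ll c_5(L')^{8/5}\le c_8(L)$, so $c_6(\Delta)\gg c_8(L)/c\gg c^3$. We apply Lemma \ref{lem:count}
with $d=7$, $s=0$ and $C\asymp c\ll p^{1/9}$. It shows that each value of $(\varphi_1,\varphi_2)$ is
taken by
\[
\ll p^2/c+c\,p^2/c^3+c\,p^{7/4}\log p\ll p^2/c
\]
vectors $v$. As $|\varphi_i|\ll p^{1/2}|e_i|$, the number of bad values is $\ll p^{1/2}c+pc/H$.
\end{proof}

\begin{lemma}\label{lem:sigma}
The lattices $L$ and $L'$ are both flat or both not flat. There is a similarity
$\sigma\colon\Lambda'_\QQ\to\Lambda_\QQ$ with multiplier $\kappa$ such that, for all but $o(p^3)$
points,
\begin{equation}\label{eq:parallel}
\pr v=\lambda\,\sigma(\pr v')\quad\text{with }\lambda\in\QQ.
\end{equation}
For $\gg p^3$ of these points, $\lambda$ has bounded height.
\end{lemma}

\begin{proof}
Fix $H$ so large that Lemma \ref{lem:lambda} applies to at least half of the points, and for these
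points regard $\lambda$ as a rational number of bounded height. Let $T$ be the set of the
corresponding vectors $(v,\lambda v')\in L_\QQ\oplus L'_\QQ$. Consider the form
\[
\beta((x,x'),(y,y'))=x\cdot y-\kappa\,x'\cdot y'.
\]
Its values on $T\times T$ are divisible by $p$, have bounded denominators, and are $O(p)$. So there
are boundedly many of them. Let $Z$ be the radical of $\beta$ on the span of $T$. An element of $T$ is
determined modulo $Z$ by its products with a basis of this span chosen from $T$. Hence $T$ lies in
boundedly many cosets of $Z$.

Since $Z$ is totally isotropic, it is the graph of a similarity $\sigma\colon Y'\to Y$ between
subspaces, with multiplier $\kappa$. Since $T\subseteq Z^\perp$, the relation \eqref{eq:parallel}
holds on $T$ for the projections onto $Y$ and $Y'$. Some coset of $Y$ contains $\gg p^3$ vectors of
$S$. By Corollary \ref{cor:hyper}(a), $Y$ lies in no hyperplane, except possibly in $\Lambda_\QQ$ when
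$L$ is flat. The same holds for $Y'$.

So either both lattices are flat, with $Y=\Lambda_\QQ$ and $Y'=\Lambda'_\QQ$, or $\dim Y=9$. Suppose
that $\dim Y=9$ and that one of the lattices is flat. Then $\gg p^3$ elements of $T$ share the same
$\lambda$ and the same layer of that lattice. Corollary \ref{cor:hyper}(a) shows that the other
lattice is flat too, and that $\sigma\Lambda'_\QQ=\Lambda_\QQ$. We then restrict $\sigma$ to
$\Lambda'_\QQ$.

By Corollary \ref{cor:hyper}(a) once more, the vectors $\pr v'$ coming from $T$ span $\Lambda'_\QQ$.
Hence $\sigma$ does not change when $H$ is increased, and we may let $H\to\infty$.
\end{proof}

\begin{lemma}\label{lem:notflat}
If the lattices are not flat, then a rational multiple of $\sigma$ is an isometry $L'\to L$.
\end{lemma}

\begin{proof}
As $|v|=|v'|$, the map $\lambda\sigma$ in \eqref{eq:parallel} is an isometry, and $\lambda$ is
constant up to sign. Use it to identify $L'_\QQ$ with $L_\QQ$. Then all but $o(p^3)$ vectors of $S$
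lie in $S'$, and hence in one coset of $L\cap L'$. Suppose that $L\ne L'$. Then $L\cap L'$ lies in a
sublattice $\Delta\subset L$ of prime index. Apply Lemma \ref{lem:count} to $L$ and to $\Delta$, with
$s=2$. The error terms are $o(p^3)$, since $c_8(L)\to\infty$. So a coset of $\Delta$ contains at most
$\frac12\cdot\frac{1.3}{0.7}|S|+o(p^3)$ vectors of $S$, a contradiction.
\end{proof}

In the flat case, a layer of $S$ might a priori be assembled from rescaled pieces of several layers of
$S'$. We exclude this by a local argument.

\begin{lemma}\label{lem:flat}
If the lattices are flat, then a rational multiple of $\sigma$ extends to an isometry $L'\to L$.
\end{lemma}

\begin{proof}
We use the notation for layers from Section \ref{sec:genus}, taking only $k$ with $t_k>0$.

\smallskip\noindent\textbf{Step 1. The data do not depend on $p$.}
There are $\gg p^3$ points in \eqref{eq:parallel} which share the same layers and the same $\lambda$,
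of bounded height. Their vectors $v$ lie in one coset of $\Lambda\cap\lambda\sigma\Lambda'$. If this
lattice had unbounded index in $\Lambda$, it would lie in some $\Delta\subset\Lambda$ with
$\Lambda/\Delta$ cyclic of unbounded order. Lemma \ref{lem:count}, with $d=8$ and $s=3$, would then
allow only $o(p^3)$ such vectors. So the index is bounded. We may therefore assume that $\Lambda$,
$\Lambda'$, $\sigma$ and the cosets $\gamma_k+\Lambda$ and $\gamma'_j+\Lambda'$ are independent of
$p$. Identify $\Lambda'_\QQ$ with $\Lambda_\QQ$ by $\sigma$, so that the two forms are related by
$Q=\kappa Q'$.

\smallskip\noindent\textbf{Step 2. Local layers.}
Let $\Sigma$ be a finite set of primes, containing $2$, outside which $\Lambda_\ell=\Lambda'_\ell$ and
the numbers $D,D',\kappa,t_k,t'_j$ are units. We may assume that $p$ converges to a unit $\varpi_\ell$
in $\Z_\ell$ for each $\ell\in\Sigma$. Define
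\[
\Phi_{k,\ell}=\{x\in\gamma_k+\Lambda_\ell:Q(x)=t_k\varpi_\ell/4\},\qquad
\Phi_k=\prod_{\ell\in\Sigma}\Phi_{k,\ell},\qquad\Phi=\bigcup_k\Phi_k,
\]
and define $\Phi'_j$ and $\Phi'$ similarly. Any neighbourhood of a point of $\Phi_k$ contains
$\gg p^3$ vectors of $X_k$. This is the classical case of Lemma \ref{lem:count}, for a fixed multiple
of $\Lambda$; the densities at $\Sigma$ are bounded below by Hensel's lemma. In \eqref{eq:parallel} we
have $\lambda^2\kappa t'_j=t_k$, so only finitely many $\lambda$ occur. Taking limits, and using
symmetry, we get
\begin{equation}\label{eq:Phi}
\QQ^\times\Phi=\QQ^\times\Phi'.
\end{equation}
A rational factor relating two elements of $\Phi\cup\Phi'$ is a unit outside $\Sigma$, as one sees by
comparing values of $Q$.

By \eqref{eq:nu}, $\Lambda_\ell$ has a unimodular summand of rank at least $6$. So
$\Lambda_\ell=\Pi_1\perp\Pi_2\perp M$, where $\Pi_i$ is a hyperbolic plane with standard basis
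$a_i,b_i$. For any $x\in\gamma_k+\Lambda_\ell$ orthogonal to $\Pi_1$, the vector
\[
x+a_1+(t_k\varpi_\ell/4-Q(x))b_1
\]
lies in $\Phi_{k,\ell}$ and is primitive in $\Lambda_\ell^*$. Taking $x\in M^*$ and replacing it by
$x+a_2$ or $x+b_2$, we see that $a_2$ and $b_2$ are differences of elements of $\Phi_{k,\ell}$. By
symmetry so are $a_1$ and $b_1$. Varying $x$ now shows that these differences span $\Lambda_\ell$.

Let $\Lambda^+$ be generated by $\Lambda$ and the $\gamma_k$ with $t_k>0$. If $D\ne4$, then $t_k>1/4$
for all $k\in K$, and $\Lambda^+=\Lambda^*$. If $D=4$, the only layer is $k=0$. In both cases
$\Lambda^+_\ell$ is spanned by the sets $\Phi_{k,\ell}$ with $t_k>1/4$.

\smallskip\noindent\textbf{Step 3. Reflections.}
Let $\ell\in\Sigma$, and let $z\in\Lambda'_\ell$ with $Q'(z)$ a unit. The reflection $s_z$, acting on
the $\ell$-component, preserves each $\Phi'_j$. We claim that it preserves $\Lambda^+_\ell$. Take
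$x\in\Phi_k$ with $t_k>1/4$, whose components at the other primes are primitive. By \eqref{eq:Phi},
$s_zx=cx_1$ with $c\in\QQ$ and $x_1\in\Phi$, and then $c^2\ge t_k>1/4$. Primitivity shows that no
prime other than $\ell$ divides the numerator of $c$. As $|c|>1/2$, it follows that $c\in\Z_\ell$. So
the $\ell$-component of $s_zx$ lies in $\Lambda^+_\ell$, and the claim follows.

Choose $a\in\Z$ such that $\ell^a\Lambda^+_\ell$ lies in $\Lambda'^*_\ell$ but not in
$\ell\Lambda'^*_\ell$, duals of $\Lambda'$ being taken for $Q'$. Some $x\in\ell^a\Lambda^+_\ell$ then
defines a non-zero linear form $\psi$ on $\Lambda'/\ell\Lambda'$. If $Q'(z)$ and $\psi(z)$ are units,
then $x-s_zx$ is a unit multiple of $z$, so $z\in\ell^a\Lambda^+_\ell$. Such vectors $z$ span
$\Lambda'/\ell\Lambda'$. Otherwise $Q'$ would vanish on an affine subspace of dimension at least $6$,
whose direction would be totally isotropic; this is impossible for a bilinear form of rank at least
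$6$ in dimension $8$. Hence
\[
\Lambda'_\ell\subseteq\ell^a\Lambda^+_\ell\subseteq\Lambda'^*_\ell.
\]
So $\ell^a\Lambda^+_\ell$ has a $Q'$-unimodular summand of rank at least $6$, while $\Lambda^+_\ell$
has a $Q$-unimodular summand of rank at least $6$. The ranks and scales in a Jordan decomposition are
invariants \cite[91:9]{OMeara}, so $\ell^{2a}/\kappa$ is a unit. Thus $\kappa$ is a square, and we
rescale $\sigma$ to make $\kappa=1$. Then $a=0$ for each $\ell$, so $\Lambda^+\subseteq\Lambda'^*$.
Symmetrically, $\Lambda'^+\subseteq\Lambda^*$.

\smallskip\noindent\textbf{Step 4. Gluing.}
If $D'\ne4$, then $\Lambda'^*\subseteq\Lambda^*$. So $D\ge D'>4$, the opposite inclusion holds too,
and $\Lambda=\Lambda'$. The same is true if $D\ne4$. If $D=D'=4$, then \eqref{eq:Phi} gives
$\Phi_0=\Phi'_0$, and taking differences gives $\Lambda=\Lambda'$ again.

Now let $k\in K$ with $t_k>1/4$, and take $x\in\Phi_k$ with all components primitive in the dual
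lattice. By \eqref{eq:Phi}, $cx\in\Phi'_j$ for some $j$ and some $c\in\QQ$, and primitivity gives
$c\in\Z$. From $c^2t_k=t_j\le1$ we get $c=\pm1$ and $j=\pm k$. Hence
$\gamma_k\equiv\pm\gamma'_k\pmod\Lambda$. For $k=0$ the sign is immaterial, since
$2\gamma_0\in\Lambda$. If $D=4$, then $\gamma_2\equiv\gamma'_2$ by the proof of Lemma \ref{lem:L1}. So
there is only one sign to choose, and the identity on $\Lambda$ extends by $f'\mapsto\pm f$ to an
isometry $L'\to L$.
\end{proof}

\begin{theorem}\label{thm:rigid}
There is a constant $p_0$ with the following property. If $p\ge p_0$ and $L,L'\in\cG$ are not
isometric to $L_0$, then every collineation of the quadrics which maps $\cO(L')$ onto $\cO(L)$ is
induced by an isometry $L'\to L$.
\end{theorem}

\begin{proof}
Otherwise, take a sequence of counterexamples $g$ with $p\to\infty$. Along a subsequence, Lemmas
\ref{lem:sigma}, \ref{lem:notflat} and \ref{lem:flat} give an isometry $\iota\colon L'\to L$ whose
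reduction $\bar\iota$ agrees with $g$ on all but $o(p^3)$ points of $\cO(L')$. These points lie in the
eigenspaces of $\bar\iota^{-1}g$, of which there are at most eight. By Corollary \ref{cor:hyper}(b),
one eigenspace is the whole space. So $g$ is a scalar multiple of $\bar\iota$, a contradiction.
\end{proof}

\section{The mass formula and the number of ovoids}\label{sec:main}

\begin{theorem}\label{thm:mass}
For every prime $p\ge5$,
\[
\sum_{i=1}^{w(p)}\frac{|\mathsf{PGO}^+(8,2)|}{|G_i|}\le\frac{p^4+239}4.
\]
For $p\ge p_0$ equality holds, and $L\mapsto\cO(L)$ is a bijection from the classes in $\cG$ other
than $L_0$ to the equivalence classes of $E_8$ ovoids.
\end{theorem}

\begin{proof}
The map is onto by Proposition \ref{prop:same}. The stabiliser of $\cO(L)$ contains the image $G_L$ of
$\Aut L$. By Lemmas \ref{lem:L1} and \ref{lem:kernel}, $(\omega/2)/|G_L|$ equals $\omega/|\Aut L|$,
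except for $L_1$, where it equals $120$ instead of $60$. Since $|\Aut L_0|=2\omega$, Proposition
\ref{prop:genusmass} gives
\[
\sum_{L\not\cong L_0}\frac{\omega/2}{|G_L|}=\frac{p^4+1}4-\frac12+60=\frac{p^4+239}4.
\]
This proves the inequality. For $p\ge p_0$, Theorem \ref{thm:rigid} shows that the map is injective
and that $G_L$ is the full stabiliser.
\end{proof}

\begin{theorem}\label{thm:number}
The number of inequivalent $E_8$ ovoids of $\q^+(7,p)$ is
\[
w(p)=\frac{p^4}{1393459200}+O(p^{7/2}),
\]
and all but $O(p^{7/2})$ of them have trivial stabiliser.
\end{theorem}

\begin{proof}
The groups $\Aut L$ have bounded order. Suppose that $s\in\Aut L$ and $s\ne\pm1$. As the rank is odd,
$s$ has an eigenvalue $\pm1$. The corresponding eigenlattice and its orthogonal complement are
non-zero, and together they span a sublattice of bounded index. For large $p$, one of them has
determinant prime to $p$, and hence bounded. So $L$ has a non-zero vector of bounded length.

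In the model \eqref{eq:fromU}, this is a vector $y\in E_8\perp A_1$ with $Q(y)=np$ and $n$ bounded.
There are $O(p^{7/2})$ such vectors, since $E_8$ has $O(m^3)$ vectors with $Q=m$ for each $m\ge1$.
Each of them lies in the lattice \eqref{eq:fromU} with probability $1/(p^4+1)$. So the classes with
$\Aut L\ne\{\pm1\}$ carry a proportion $O(p^{-1/2})$ of the sum in Proposition \ref{prop:genusmass},
and there are $O(p^{7/2})$ of them. Every other class contributes $\omega/2$ to that s. The result now
follows from Theorems \ref{thm:rigid} and \ref{thm:mass}, as $2\omega=1393459200$.
\end{proof}

\begin{remark}
A triality maps ovoids to spreads and normalises $\mathsf{P\Omega}^+(8,p)$, which has bounded index in
$\mathsf{PGO}^+(8,p)$. Hence $\q^+(7,p)$ also has $\gg p^4$ inequivalent spreads.
\end{remark}

\appendix

\section{The proof of Lemma \ref{lem:count}}

Write $\mathbf e(t)=e^{2\pi it}$, and let $c\in\Delta^*$ be the orthogonal projection of $v_0$. Then
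$Q(x)-n$ is an integer for all $x\in c+\Delta$, and we must count its zeros. Their number is
\[
\int_0^1\theta(\alpha+i/p)\,d\alpha,\qquad\theta(z)=\sum_{x\in c+\Delta}\mathbf e((Q(x)-n)z).
\]
Use the Farey dissection of order $\lfloor p^{1/2}\rfloor$. The arc around $a/r$ consists of points
$\alpha=a/r+\beta$ with $|\beta|\le1/(rp^{1/2})$, and it contains those with
$|\beta|\le1/(2rp^{1/2})$. Put $z=\beta+i/p$. Poisson summation on the cosets of $r\Delta$ gives
\[
\theta(a/r+z)=\frac{\mathbf e(-nz)(i/z)^{d/2}}{r^d\vol\Delta}
\sum_{y\in\Delta^*}G_{a,r}(y)\,\mathbf e\Bigl(-\frac{Q(y)}{r^2z}\Bigr),
\]
where
\[
G_{a,r}(y)=\sum_{x\in\Delta/r\Delta}\mathbf e\Bigl(\frac{a(Q(c+x)-n)+y\cdot(c+x)}r\Bigr).
\]
Squaring and differencing gives $|G_{a,r}(y)|^2\le r^d\nu_\Delta(r)$. Also
$|\mathbf e(-nz)|\le e^{2\pi}$.

\smallskip\noindent\textbf{The term $y=0$.}
Put $A(r)=r^{-d}\sum_aG_{a,r}(0)$, where $a$ runs through the units modulo $r$, and let
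$\fS=\sum_{p\nmid r}A(r)$. The function $A$ is multiplicative, and
\[
|A(r)|\le r^{-d}\sum_a|G_{a,r}(0)|\le\sqrt2\,\phi(r)r^{-5/2},
\]
where $\phi$ is Euler's function. The Euler factor of $\fS$ at $\ell$ thus differs from $1$ by at most
$\sqrt2(1-1/\ell)/(\ell^{3/2}-1)<0.4$, and so $\fS\asymp1$. If $d=9$ and $\nu_\Delta(r)\le2r^2$, then
\[
|\fS-1|\le\sqrt2\sum_{r\ge2}\phi(r)r^{-7/2}=\sqrt2\Bigl(\frac{\zeta(5/2)}{\zeta(7/2)}-1\Bigr)<0.3.
\]
We have $\int_\R\mathbf e(-nz)(i/z)^{d/2}\,d\beta=(2\pi)^{d/2}n^{d/2-1}/\Gamma(d/2)$. Extending each
arc to $\R$ and completing the sum over $r$ therefore gives the main term. The error in doing so is
\[
\ll\frac1{\vol\Delta}\Bigl(\sum_{r\le p^{1/2}}r^{-3/2}(rp^{1/2})^{d/2-1}
+p^{d/2-1}\sum_{r>p^{1/2}}r^{-3/2}\Bigr)\ll\frac{p^{d/2-5/4}}{\vol\Delta}.
\]

\smallskip\noindent\textbf{The terms $y\ne0$.}
Put $T=rp|z|$, so that $r\le T\le(2p)^{1/2}$. The exponential attached to $y$ has absolute value
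$\exp(-\pi p|y|^2/T^2)$. Using a reduced basis of $\Delta^*$, the sum of these over $y\ne0$ is
\[
\ll\prod_{i=1}^d\bigl(1+Tp^{-1/2}m_i(\Delta)\bigr)-1.
\]
Expanding the product, these terms contribute
\[
\ll CT^{s/2}\sum_{0\le j<d}\frac{p^{j/2}T^{d/2-j}}{c_j(\Delta)}
\]
to $\theta$. The set of $\alpha$ with $T\le T_0$ has measure at most $2T_0^2/p$. So the range
$T_0/2<T\le T_0$ contributes
\[
\ll C\sum_{0\le j<d}\frac{p^{j/2-1}}{c_j(\Delta)}\,T_0^{2+(d+s)/2-j}
\]
to the integral. Sum this over the powers of two $T_0\ll p^{1/2}$. A term with negative exponent gives
$O(Cp^{j/2-1}/c_j(\Delta))$. Any other term gives $O(Cp^{(d+s)/4}\log p)$, since $c_j(\Delta)\ge1$.
\qed

\end{document}
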